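\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Err}{\mathrm{O}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{\textbf{Torsors under Jacobians and supersingular K3 surfaces
in the Grothendieck ring of Artin stacks}}
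\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study torsors under the Jacobian of a pointed curve, of any genus and over
any field, in the completion of To\"en's Grothendieck ring of special Artin
stacks. Our main theorem says that the class of such a torsor depends only on
the cyclic subgroup that it generates in the Weil--Ch\^atelet group, and in
characteristic $p$ only on the prime-to-$p$ part of that subgroup. If the
Jacobian has no extra endomorphisms, the class determines this part in turn.
The proof recovers the class of the torsor from a double pole of the zeta
function of an Azumaya algebra on the curve. We deduce that in characteristic
$p\geq 5$ all supersingular K3 surfaces have one and the same class, which is
$1+22\Lb+\Lb^{2}$ when $p\not\equiv 1 \bmod 12$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a field. In \cite{to}, To\"en defines a Grothendieck ring
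$K(\mathcal{V}(k))$ of varieties, in which a morphism that is bijective on
geometric points identifies the classes of its source and target. He proves
that inverting $\Lb=[\mathbb{A}^{1}]$ and the $\Lb^{i}-1$ gives the
Grothendieck ring $R(k):=K(\mathcal{CH}^{sp}(k))$ of special Artin $n$-stacks.
Hodge numbers and $\ell$-adic Euler characteristics therefore extend to such
stacks. These invariants are cohomological, and they cannot tell an abelian
variety from a torsor under it. Over a finite field there is nothing to tell
apart, by Lang's theorem. Over a general field we are left with a question:
\emph{when do two torsors under an abelian variety have the same class?}

We treat this question for Jacobians, in the completion $\Rh(k)$ of $R(k)$ for
the filtration by dimension (see \S 2.1). This is the ring in which stacks of
bundles have a class. For a torsor $T$ under an abelian variety $A$, we write
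$\langle T\rangle$ for the prime-to-$p$ part of the finite cyclic subgroup of
$H^{1}(k,A)$ generated by $T$. Here $p$ is the characteristic exponent of $k$.

\begin{thm}\label{t1}
Let $C$ be a smooth, projective, geometrically connected curve over $k$ with a
rational point, let $J$ be its Jacobian, and let $T$ and $T'$ be $J$-torsors.
\begin{enumerate}
\item If $\langle T\rangle=\langle T'\rangle$, then $[T]=[T']$ in $\Rh(k)$.
In particular, every torsor of $p$-power order has class $[J]$.
\item If $\End_{k}(J)=\mathbb{Z}$ and $[T]=[T']$ in $\Rh(k)$, then
$\langle T\rangle=\langle T'\rangle$.
\end{enumerate}
\end{thm}

The equalities in (1) do not come from birational maps, since birational
torsors are isomorphic as varieties. Because $k$ is arbitrary, the theorem
applies fibre by fibre to families. This gives our second result.

\begin{thm}\label{t2}
Let $k$ be algebraically closed of characteristic $p\geq 5$. All K3 surfaces
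over $k$ of Picard number $22$ have the same class in $\Rh(k)$. If
$p\not\equiv 1 \bmod 12$, this class is $1+22\Lb+\Lb^{2}$.
\end{thm}

These surfaces move in families of dimension $9$, and they are linked to one
another by passing from a genus one fibration to its Jacobian. Liedtke
\cite{li} proposed to turn these links into purely inseparable isogenies, with
a view to Artin's unirationality conjecture. Bragg and Lieblich \cite{brl1}
then showed that the torsors involved need not have a purely inseparable point.
Theorem \ref{t2} shows that the links nevertheless preserve the class.

\medskip

Here is the plan of the proof of Theorem \ref{t1}(1). The torsor $T$
corresponds to a Brauer class $\alpha$ on $C$. We fix an $\alpha$-twisted
vector bundle $V_{0}$ of rank $r$. Let $q_{n}$ be the class of the scheme of
subsheaves of $V_{0}$ of colength $n$ and fixed determinant. The $q_{n}$ are
local in nature. They depend only on the subgroups generated by the values of
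$\alpha$ at points of $C$, hence only on $\langle T\rangle$. On the other hand,
counting all maps to $V_{0}$ gives an expansion of $q_{n}$ for large $n$. The
coefficient of $n\Lb^{(r-1)n}$ in this expansion is $[T]$ times a unit.

The model for this argument is Hey's zeta function of a division algebra
\cite{hey}, and Zorn's remark \cite{zo} that the position of its poles implies
the local-global principle for algebras. The leading term of the expansion is
Siegel's formula, whose motivic form is due to Bifet, Ghione and Letizia
\cite{bgl} and to Behrend and Dhillon \cite{bd}. We count extensions as in
Joyce's motivic Hall algebras \cite{jo}. What is new here is the use of the
second term of the expansion, with the determinant fixed, so that the torsor
appears linearly.

Among earlier results, the closest is that of Shinder and Zhang \cite{sz}. They
show that a genus one curve of degree five and its $\Pic^{2}$ have the same
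class after multiplication by a power of $\Lb$. Torsors generating the same
subgroup are studied through their derived categories in \cite{akw}, and in
genus one through their motives in \cite{ts}. Relations of another kind between
quotients of an abelian variety, based on an identity of Ganz for finite
covers, are used by Becerra and Lupercio \cite{bl}.

\medskip

We end with two remarks on what is not proved. First, the argument needs a
curve with a rational point, and it uses the completion. We do not know whether
Theorem \ref{t1}(1) holds for all abelian varieties, or whether it holds in
general in $R(k)$ itself. Second, it is stated in \cite{to} that in
characteristic $p$ the ring $K(\mathcal{V}(k))$ differs from the ring defined
by scissor relations alone. This is known assuming resolution of singularities
\cite{ass}, and we do not settle it. We use To\"en's relation to pass to
perfect fields, whose Brauer groups have no $p$-torsion.

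\bigskip

\textbf{Conventions and notation:} A variety is a scheme of finite type over a
field. Unless we say otherwise, a stack is an Artin $1$-stack of finite type
over a field, with affine stabilizers. When $p=1$, the prime-to-$p$ part of a
torsion group is the whole group.

\section{Preliminaries on classes of stacks}

We recall the ring $R(k)$, prove a criterion for comparing classes fibre by
fibre, and collect the facts that we need on twisted sheaves.

\subsection{The ring and its completion}

A morphism of stacks is a \emph{g-equivalence} if it induces an equivalence on
points with values in every algebraically closed field. The ring
$K(\mathcal{V}(k))$ is generated by the classes of varieties, with the
relations $[X\amalg Y]=[X]+[Y]$, and $[X]=[Y]$ for every g-equivalence
$X\to Y$. By \cite[Th\'eor\`eme 1.1]{to},
$$R(k)=K(\mathcal{V}(k))[\Lb^{-1},\{(\Lb^{i}-1)^{-1}\}_{i>0}].$$
Every stack has a class in $R(k)$, invariant under g-equivalence. Every stack
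is stratified by quotients $X/GL_{n}$ with $X$ an algebraic space
\cite[\S 3.4]{to}, and such a quotient has class $[X][GL_{n}]^{-1}$.

Let $R_{\leq d}$ be the subgroup generated by the elements
$$[X]\,\Lb^{-a}\prod_{j}(\Lb^{i_{j}}-1)^{-1}
\qquad\text{with}\qquad \dim X-a-\sum_{j} i_{j}\leq d.$$
We put $\Rh(k):=\varprojlim R(k)/R_{\leq d}$. An element of $R(k)$ or $\Rh(k)$
\emph{has dimension $\leq d$} if it maps to zero in $R(k)/R_{\leq d}$. The
class of a stack of dimension $\leq d$ has dimension $\leq d$, and extension of
the base field respects the filtration.

Suppose that a stack locally of finite type has open substacks of finite type
whose complements have dimension tending to $-\infty$. Its class in $\Rh(k)$ is
then defined as the limit of the classes of these open substacks, as in
\cite{bd}.

\subsection{Comparing classes fibre by fibre}

\begin{lem}\label{lfib}
Let $F_{1},\dots,F_{m}$ be stacks over a stack $B$, and let
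$c_{1},\dots,c_{m}\in R(k)$. For a perfect field $K\supset k$ and $b\in B(K)$,
put $x_{b}=\sum c_{i}[F_{i,b}]\in R(K)$.
\begin{enumerate}
\item If all the $x_{b}$ vanish, then $\sum c_{i}[F_{i}]=0$.
\item If all the $x_{b}$ have dimension $\leq d$, then $\sum c_{i}[F_{i}]$ has
dimension $\leq d+\dim B$. This also holds for $c_{i}\in\Rh(k)$.
\end{enumerate}
\end{lem}

\textit{Proof:} The last sentence follows by approximating the $c_{i}$.

Stratify $B$ by quotient stacks and pull back along a $GL_{n}$-torsor. This
multiplies every class by $[GL_{n}]$ and raises the dimension of the base by
$n^{2}$. We may thus assume that $B$ is an integral variety. Stratifying the
$F_{i}$ in the same way and changing the $c_{i}$, we may assume that the
$F_{i}$ are varieties. By noetherian induction it is enough to prove the lemma
over a dense open subset of $B$.

Let $K$ be the perfect closure of $k(B)$ and $b$ the generic point. The
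hypothesis writes $x_{b}$ as a finite integral combination of generators of
$R_{\leq d}$, an empty one in case (1). After clearing denominators, this
identity follows from finitely many defining relations of $K(\mathcal{V}(K))$.
The varieties and morphisms occurring in them are defined over a finite purely
inseparable extension of $k(B)$. They therefore spread out over a variety $B'$
that is finite, radicial and surjective over a dense open subset of $B$.

Being radicial and surjective is a constructible condition on fibres, and fibre
dimension is constructible. After shrinking $B'$, the g-equivalences thus
remain g-equivalences and the relative dimensions are unchanged. The same
relations then hold between the total spaces. Finally, $B'$ maps to its image
in $B$ by a g-equivalence, and so do its base changes. \hfill $\Box$

\begin{cor}\label{cfib}
\begin{enumerate}
\item If every fibre of $F\to B$ over a perfect field has class $c\in R(k)$,
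then $[F]=c\,[B]$.
\item If $x\in R(k)$ vanishes in $R(K)$ for every perfect $K$ with
$B(K)\neq\emptyset$, then $x\,[B]=0$.
\item The map $\Rh(k)\to\Rh(k^{\mathrm{perf}})$ is injective.
\item Let $A$ be a finite-dimensional $k$-algebra and $A^{\times}$ its
algebraic group of units. Then $[A^{\times}]$ is invertible, and a quotient
stack $X/A^{\times}$ has class $[X][A^{\times}]^{-1}$.
\end{enumerate}
\end{cor}

\textit{Proof:} The first three points are special cases of the lemma. For (4),
torsors under $A^{\times}$ over a field are trivial by Hilbert's Theorem 90.
Apply (1) to $X\to X/A^{\times}$, first with $X=\Spec k$. \hfill $\Box$

\subsection{Twisted sheaves on curves}

In this subsection $k$ is perfect. Let $X$ be a smooth curve over $k$, not
necessarily proper or connected, and let $\alpha\in\Br(X)$. We fix a cocycle
representing $\alpha$ and speak of $\alpha$-twisted coherent sheaves. By Tsen's
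theorem there is a twisted line bundle over a finite extension of $k$. So the
moduli stacks and Quot schemes of twisted sheaves are $k$-forms of the usual
ones.

Let $F_{1}$ and $F_{2}$ be twisted sheaves with proper support. The stack of
extensions of $F_{2}$ by $F_{1}$ is the quotient of $\Ext^{1}(F_{2},F_{1})$ by
the trivial action of $\Hom(F_{2},F_{1})$. Its class is therefore
\begin{equation}\label{eext}
\Lb^{-\chi(F_{2},F_{1})},\qquad \chi=\dim\Hom-\dim\Ext^{1}.
\end{equation}
We shall often stratify a stack of sheaves, or of maps, by the invariants of a
canonical subsheaf. Each stratum is g-equivalent to a stack of short exact
sequences. Its class is then given by \eqref{eext} and Corollary \ref{cfib}(1).

\begin{df}\label{dsim}
We write $\alpha\sim\alpha'$ if the prime-to-$p$ components of $\alpha$ and
$\alpha'$ generate the same subgroup of the Brauer group.
\end{df}

This relation is preserved by pull-back. The Brauer group of a perfect field
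equals its prime-to-$p$ part. So if $\alpha\sim\alpha'$, then $\alpha$ and
$\alpha'$ have the same index at every point with values in a perfect field.

Now let $C$ be as in Theorem \ref{t1}, with rational point $o$, and suppose
that $\alpha\in\Br(C)$ vanishes at $o$. Let $\Pic^{\alpha}$ be the coarse space
of $\alpha$-twisted line bundles, a torsor under $\Pic_{C}$. The Galois group
acts on its set of geometric components by translations of $\mathbb{Z}$ with
finite orbits, hence trivially. Each component is thus a $J$-torsor, and
twisting by $\cO(o)$ identifies the components with one another. The
Hochschild--Serre spectral sequence gives the standard isomorphism
\begin{equation}\label{ebr}
\{\alpha\in\Br(C):\alpha(o)=0\}\ \simeq\ H^{1}(k,J).
\end{equation}
It sends $\alpha$ to the class of a component of $\Pic^{\alpha}$ and commutes
with extension of perfect fields. In particular, $\alpha$ splits over every
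perfect field over which this torsor has a point.

Declaring one component of $\Pic^{\alpha}$ to have degree $0$ defines degrees
and slopes of all $\alpha$-twisted sheaves. The determinant of a twisted bundle
of rank $s$ is a point of $\Pic^{s\alpha}$. If $g$ is the genus of $C$, the
Riemann--Roch theorem reads
$$\chi(V,W)=\rk V\deg W-\rk W\deg V-(g-1)\rk V\rk W.$$

\section{Classes of torsors under a Jacobian}

We carry out the local computation in \S 3.1 and the global one in \S 3.2, and
compare them in \S 3.3. The field $k$ is perfect in \S 3.1 and \S 3.2.

\subsection{Twisted torsion sheaves}

Let $X$ be a smooth curve and $\alpha\in\Br(X)$. A torsion sheaf on
$X_{\bar k}$ has the form $\bigoplus_{x,i}(\cO/\mathfrak{m}_{x}^{i})^{m_{x,i}}$.
We call the family $\lambda=(m_{x,i})$ its \emph{type}, and we put
$$\rho(\lambda):=\sum_{m_{x,i}>0}(m_{x,i}-1).$$
For a Galois-invariant type $\lambda$, let $\cT^{\alpha}_{\lambda}$ be the
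reduced stack of twisted torsion sheaves of type $\lambda$. It is a gerbe over
$k$.

\begin{lem}\label{ltype}
If $\alpha\sim\alpha'$, then
$[\cT^{\alpha}_{\lambda}]=[\cT^{\alpha'}_{\lambda}]$ in $R(k)$.
\end{lem}

\textit{Proof:} We use induction on $\rho(\lambda)$, for all perfect fields,
curves and Brauer classes at once. Write $Y$ and $Y'$ for the two gerbes.

At a closed point $x$, the completed local ring is $k(x)[[t]]$, and the
restriction of $\alpha$ to it comes from $\alpha(x)\in\Br(k(x))$. Let $\Delta$
be the corresponding division algebra. Twisted sheaves supported at $x$
correspond to the modules $\bigoplus_{i}(\Delta[t]/t^{i})^{a_{i}}$, and such a
module has $m_{x,i}=a_{i}\deg\Delta$. Thus $Y(k)$ is non-empty exactly when the
index of $\alpha(x)$ divides $m_{x,i}$ for all $x$ and $i$. It follows that $Y$
and $Y'$ have points over the same perfect fields.

\emph{Suppose first that they have $k$-points.} Each gerbe is then the
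classifying stack of the units of an endomorphism algebra. Let $A$ and $A'$ be
the quotients of these two algebras by their radicals. They are Azumaya
algebras of the same degree $m=(m_{x,i})$ over the same \'etale algebra
$E=\prod k(x)$, where the product runs over the pairs $(x,i)$ with $x$ closed
and $m_{x,i}>0$. Their Brauer classes satisfy $\gamma\sim\gamma'$. The radicals
have the same dimension $u$, so
$$[Y]=\Lb^{-u}[A^{\times}]^{-1},\qquad [Y']=\Lb^{-u}[A'^{\times}]^{-1}.$$
If $\rho(\lambda)=0$, then $A=A'=E$ and we are done.

Otherwise consider the quotient $A/A^{\times}$ for the action by conjugation.
It classifies $\gamma$-twisted $E$-modules of rank $m$ with an endomorphism.
These are the twisted torsion sheaves of length $m$ on the curve
$\mathbb{A}^{1}_{E}$. Remove the scalar endomorphisms. The characteristic
polynomial maps $(A\smallsetminus E)/A^{\times}$ to an affine space that does
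not depend on $\gamma$.

A fibre of this map over a perfect field $K$ is stratified by gerbes
$\cT^{\gamma}_{\mu}$. Here $\mu$ runs over the Galois orbits of non-scalar
types with the given characteristic polynomial, and $\cT^{\gamma}_{\mu}$ is
defined over the field of definition $K_{\mu}$ of $\mu$. Since $\mu$ is not
scalar, $\rho(\mu)<\rho(\lambda)$. By induction, $\cT^{\gamma}_{\mu}$ and
$\cT^{\gamma'}_{\mu}$ have the same class over $K_{\mu}$, hence also when
viewed as stacks over $K$. Lemma \ref{lfib} now gives
$$(\Lb^{\dim A}-\Lb^{\dim E})\,[A^{\times}]^{-1}
=(\Lb^{\dim A}-\Lb^{\dim E})\,[A'^{\times}]^{-1}.$$
The first factor is invertible because $\dim A>\dim E$. Hence $[Y]=[Y']$.

\emph{In the general case,} put $z=[Y]-[Y']$ and let $e$ be the class of the
inertia stack $I_{Y}$. Let $K$ be a perfect field over which $Y$ has a point,
with automorphism group $H$. We have just seen that $z$ vanishes in $R(K)$.
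Moreover $I_{Y}$ becomes $H/H$ over $K$, so $e$ becomes $1$ by Corollary
\ref{cfib}(4). Applying Corollary \ref{cfib}(2) to $Y$, $Y'$ and $I_{Y}$ gives
$$(e-1)[Y]=0,\qquad (e-1)[Y']=0,\qquad ze=0.$$
Therefore $z=ze=0$. \hfill $\Box$

\medskip

Let $V_{0}$ be a twisted vector bundle and $D$ an effective divisor on $X$. We
write $\Quot_{D}(V_{0})$ for the scheme of torsion quotients of $V_{0}$ whose
associated cycle is $D$.

\begin{prop}\label{ploc}
Let $\alpha\sim\alpha'$, and let $V_{0}$ and $V_{0}'$ be vector bundles of the
same rank $r$, twisted by $\alpha$ and $\alpha'$ respectively. Then
$[\Quot_{D}(V_{0})]=[\Quot_{D}(V_{0}')]$ in $R(k)$.
\end{prop}

\textit{Proof:} Let $\cT^{\alpha}_{D}$ be the stack of twisted torsion sheaves
with cycle $D$. Stratifying by Galois orbits of types and using Lemma
\ref{ltype}, we get $[\cT^{\alpha}_{D}]=[\cT^{\alpha'}_{D}]$.

The stack of pairs $(F,\phi:V_{0}\to F)$ with $F\in\cT^{\alpha}_{D}$ has class
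$\Lb^{r\deg D}[\cT^{\alpha}_{D}]$. Stratify it by the Galois orbit of the cycle
$D_{1}$ of the image of $\phi$. The form $\chi$ vanishes on torsion sheaves. So
by \eqref{eext}, the stratum of $D_{1}$ has the class of
$$\Quot_{D_{1}}(V_{0})\times\cT^{\alpha}_{D-D_{1}},$$
the product being formed over the field of definition of $D_{1}$. By induction
on $\deg D$, over all perfect fields, the strata with $D_{1}\neq D$ have the
same class for $V_{0}$ and for $V_{0}'$. The total classes agree too. Hence so
do the classes of the remaining stratum, which is $\Quot_{D}$. \hfill $\Box$

\subsection{Counting maps to a twisted vector bundle}

Let $(C,o)$ be as in Theorem \ref{t1}, of genus $g\geq 1$, and put $c=2g-1$.
Let $\alpha\in\Br(C)$ vanish at $o$, and let $T$ be the torsor given by
\eqref{ebr}. Let $V_{0}$ be an $\alpha$-twisted bundle that is geometrically a
direct sum of $r$ line bundles of degree $0$. Taking its determinant shows that
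$r\alpha=0$.

For $0\leq s\leq r$ we use the following notation.
\begin{itemize}
\item $\Bun_{s,n}$ is the stack of twisted bundles of rank $s$ and degree $-n$.
It is locally of finite type, of dimension $s^{2}(g-1)$.
\item $\cB_{s,n}$ is the open substack where all Harder--Narasimhan slopes are
$\leq 0$, and $\cB^{\circ}_{s,n}$ the one where they are $\leq -c$. Both are of
finite type.
\item $\cQ_{s,n}$ is the scheme of subsheaves of $V_{0}$ of rank $s$ and degree
$-n$.
\end{itemize}
A superscript $\delta$ denotes the fibre of the determinant over a rational
point $\delta$ of $\Pic^{s\alpha}$ of degree $-n$.

We write $\Err(an)$ for an element of dimension at most $an+\kappa$, where
$\kappa$ depends only on $g$ and $r$. Since $\kappa$ does not depend on the
field, such estimates can be used in Lemma \ref{lfib}.

If $W\in\cB_{s,n}$ and $M$ is a line bundle of degree $0$, then
$W^{\vee}\otimes M(c\,o)$ has slopes $\geq 2g-1$. Its $H^{1}$ vanishes, so its
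$H^{0}$ has dimension $n+sg$. Since every subsheaf of $V_{0}$ has slopes
$\leq 0$, we obtain
\begin{equation}\label{ebound}
\dim\Hom(W,V_{0})\leq r(n+sg),\qquad\text{hence}\qquad [\cQ_{s,n}]=\Err(rn).
\end{equation}

Fix $s\geq 1$, $n\geq 0$ and $\delta$. Let $\cH$ be the stack of pairs
$(V,\phi)$ with $V\in\cB^{\delta}_{s,n}$ and $\phi:V\to V_{0}$ any map. We
compute its class in two ways.

\medskip
\noindent\textbf{First count.} Suppose that $\ker\phi$ has rank $i$ and degree
$-n_{1}$, and that the image has degree $-n_{2}$. The image has slopes
$\leq 0$. So $V$ has slopes $\leq 0$ if and only if $\ker\phi$ does. By
\eqref{eext},
\begin{equation}\label{efirst}
[\cH]=\sum_{i=0}^{s}\ \sum_{\substack{n_{1}+n_{2}=n\\ n_{1},n_{2}\geq 0}}
\Lb^{(s-i)n_{1}-in_{2}+i(s-i)(g-1)}\,
\big[(\cB_{i,n_{1}}\times\cQ_{s-i,n_{2}})^{\delta}\big],
\end{equation}
where $\delta$ now fixes the product of the two determinants. The term $i=0$ is
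$[\cQ^{\delta}_{s,n}]$. By \eqref{ebound}, the terms with a given $i$ add up to
$\Err((r-i)n)$.

\medskip
\noindent\textbf{Second count.} For $V\in\Bun^{\delta}_{s,n}$, let
$V_{1}\subset V$ be the step of the Harder--Narasimhan filtration formed by the
slopes $>-c$. Let $j$ be its rank and $-n_{1}$ its degree. Then $n_{1}<jc$ if
$j>0$, and $V_{2}=V/V_{1}$ lies in $\cB^{\circ}_{s-j,n-n_{1}}$. We have
\begin{equation}\label{eexp}
-\chi(V_{2},V_{1})=sn_{1}-jn+j(s-j)(g-1).
\end{equation}
The stratum indexed by $(j,n_{1})$ is of finite type, and by \eqref{eexp} its
dimension is at most $sn_{1}-jn+\kappa$. So $[\Bun^{\delta}_{s,n}]$ is defined
in $\Rh(k)$, and the strata with a given $j$ contribute $\Err(-jn)$ to it.

The bundle $V_{2}\otimes\omega_{C}$ has negative slopes, so
$\Ext^{1}(V_{2},V_{0})=0$ by Serre duality. Hence
\begin{equation}\label{ehom}
\dim\Hom(V,V_{0})=rn-rs(g-1)+\dim\Ext^{1}(V_{1},V_{0}).
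\end{equation}
Moreover $V$ has slopes $\leq 0$ if and only if $V_{1}$ does. In that case the
last term of \eqref{ehom} is bounded in terms of $g$ and $r$, by
\eqref{ebound}.

Thus $\Lb^{-rn+rs(g-1)}[\cH]$ is obtained from $[\Bun^{\delta}_{s,n}]$ by
weighting each bundle $V$. The weight is $\Lb^{\dim\Ext^{1}(V_{1},V_{0})}$ if
$V_{1}$ has slopes $\leq 0$, and $0$ otherwise. It equals $1$ when $j=0$. The
weighted strata with a given $j$ again contribute $\Err(-jn)$.

\medskip

Keeping only the terms $i=0$ and $j=0$ in the two counts, we obtain
\begin{equation}\label{elead}
\Lb^{-rn+rs(g-1)}[\cQ^{\delta}_{s,n}]
=[\Bun^{\delta}_{s,n}]+\Err(-n),\qquad
[(\cB^{\circ}_{s,n})^{\delta}]=[\Bun^{\delta}_{s,n}]+\Err(-n).
\end{equation}

The next lemma is the motivic Siegel formula of \cite{bgl,bd}. We include the
proof because we need it for every determinant. Let
$Z(t)=\sum_{m}[C^{(m)}]t^{m}$, where $C^{(m)}$ is the symmetric power, and put
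$$\tau_{s}:=\frac{\Lb^{(s^{2}-1)(g-1)}}{\Lb-1}\prod_{i=2}^{s}Z(\Lb^{-i}).$$
This is a unit of $\Rh(k)$, since $Z(\Lb^{-i})-1$ has negative dimension for
$i\geq 2$.

\begin{lem}\label{lsiegel}
If $\alpha=0$, then $[\Bun^{\delta}_{s,n}]=\tau_{s}$.
\end{lem}

\textit{Proof:} Tensoring by $\cO(-o)$ identifies the stacks for $n$ and $n+s$,
so we may let $n$ tend to infinity. We apply \eqref{elead} with $r=s$ and
$V_{0}=\cO^{s}$.

For $W\subset\cO^{s}$ of rank $s$, put $W_{i}=W\cap\cO^{i}$. Then
$W_{i}/W_{i-1}=\cO(-D_{i})$ for an effective divisor $D_{i}$, say of degree
$n_{i}$. Given $W_{i-1}$ and $D_{i}$, the choices of $W_{i}$ form the space
$\Hom(\cO(-D_{i}),\cO^{i-1}/W_{i-1})$, of dimension $n_{1}+\dots+n_{i-1}$.
Therefore
$$\Lb^{-sn}[\cQ^{\delta}_{s,n}]=\sum_{n_{1}+\dots+n_{s}=n}
\Lb^{-n_{1}-2n_{2}-\dots-sn_{s}}\,
\big[(C^{(n_{1})}\times\dots\times C^{(n_{s})})^{\delta}\big].$$
Given $D_{2},\dots,D_{s}$, the divisor $D_{1}$ moves in a complete linear
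system. Its dimension is at most $n_{1}$, and equals $n_{1}-g$ if $n_{1}>2g-2$.
So each term has dimension at most $-\sum_{i\geq 2}(i-1)n_{i}$, and we may pass
to the limit term by term with $n_{2},\dots,n_{s}$ fixed. The limit is
$\Lb^{1-g}(\Lb-1)^{-1}\prod_{i=2}^{s}Z(\Lb^{-i})$. \hfill $\Box$

\medskip

We return to an arbitrary $\alpha$ and assume from now on that $r\geq 2$.

\begin{lem}\label{ltors}
We have $\Lb^{-rn+r(r-1)(g-1)}[\cQ_{r-1,n}]=\tau_{r-1}[T]+\Err(-n)$.
\end{lem}

\textit{Proof:} The determinant maps $\cQ_{r-1,n}$ to a component $P$ of
$\Pic^{(r-1)\alpha}$. Since $r\alpha=0$, the torsor $P$ is opposite to $T$,
hence isomorphic to $T$ as a variety. If $\delta$ is a point of $P$ over a
perfect field, then $\alpha$ splits over that field. By \eqref{elead} and Lemma
\ref{lsiegel},
$$\Lb^{-rn+r(r-1)(g-1)}[\cQ^{\delta}_{r-1,n}]=\tau_{r-1}+\Err(-n).$$
We conclude with Lemma \ref{lfib}. \hfill $\Box$

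\medskip

We now take $s=r$ and $\delta=\delta_{n}:=(\det V_{0})(-n\,o)$, and keep one
more term in each count. Put
$$q_{n}:=[\cQ^{\delta_{n}}_{r,n}],\qquad
\beta_{n}:=[\Bun^{\delta_{n}}_{r,n}],\qquad
\Sigma_{n}:=\sum_{m=0}^{n}\Lb^{-rm}[\cQ_{r-1,m}].$$
The sequence $\beta_{n}$ has period $r$, and $\Sigma_{n}$ has bounded dimension
by \eqref{ebound}.

\begin{prop}\label{pglob}
There is an element $b\in\Rh(k)$, independent of $n$, such that for $n\geq c$
$$\Lb^{-(r-1)n}q_{n}=\Lb^{n-r^{2}(g-1)}\beta_{n}+b
-\frac{\Lb^{(r-1)(g-1)}}{\Lb-1}\,\Sigma_{n}+\Err(-n).$$
\end{prop}

\textit{Proof:} Consider the terms $i=1$ of \eqref{efirst}. Given the image
$W$, the kernel must be isomorphic to the twisted line bundle
$\delta_{n}\otimes(\det W)^{-1}$. The fibres of
$(\cB_{1,n_{1}}\times\cQ_{r-1,n_{2}})^{\delta_{n}}\to\cQ_{r-1,n_{2}}$ are
therefore $B\mathbb{G}_{m}$. The exponent of $\Lb$ is $(r-1)(n+g-1)-rn_{2}$.
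Hence
\begin{equation}\label{ea}
[\cH]=q_{n}+\frac{\Lb^{(r-1)(n+g-1)}}{\Lb-1}\,\Sigma_{n}+\Err((r-2)n).
\end{equation}

Consider next the strata $j=1$ of the second count. There $V_{1}$ is a twisted
line bundle of degree $-n_{1}>-c$, so $\alpha$ splits over any field of
definition of $V_{1}$. Once $V_{1}$ is given, $V_{2}$ runs over
$\cB^{\circ}_{r-1,n-n_{1}}$ with a fixed determinant. By \eqref{elead} and
Lemma \ref{lsiegel}, this stack has class $\tau_{r-1}+\Err(-n)$. By
\eqref{eexp} and Lemma \ref{lfib}, the contribution of these strata to
$\beta_{n}$ is
$$\Lb^{-n}\,\tau_{r-1}\sum_{n_{1}<c}\Lb^{rn_{1}+(r-1)(g-1)}\,[\Bun_{1,n_{1}}]
+\Err(-2n).$$
The sum converges and does not depend on $n$.

The weighted contribution of the same strata has the same form. One restricts
the sum to $n_{1}\geq 0$ and weights $\Bun_{1,n_{1}}$ by
$\Lb^{\dim\Ext^{1}(V_{1},V_{0})}$, which does not depend on $n$ either. The
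stratum $j=0$ has weight $1$, and the strata $j\geq 2$ contribute $\Err(-2n)$
with or without weights. So there is a constant $b_{0}$ such that
\begin{equation}\label{eb}
\Lb^{-rn+r^{2}(g-1)}[\cH]=\beta_{n}+\Lb^{-n}b_{0}+\Err(-2n).
\end{equation}
Comparing \eqref{ea} and \eqref{eb} gives the result, with
$b=\Lb^{-r^{2}(g-1)}b_{0}$. \hfill $\Box$

\medskip

By Lemma \ref{ltors}, $\Sigma_{n}$ grows linearly in $n$, with slope $[T]$
times a unit. The series $\sum q_{n}t^{n}$ is the fixed-determinant part of
Hey's zeta function of the Azumaya algebra $\mathcal{E}nd(V_{0})$. The linear
growth corresponds to its double pole at $t=\Lb^{1-r}$.

\subsection{Proof of Theorem \ref{t1}(1)}

By Corollary \ref{cfib}(3) we may assume that $k$ is perfect. We may also
assume that $T$ and $T'$ are not both trivial, so that $g\geq 1$. Let $\alpha$
and $\alpha'$ correspond to $T$ and $T'$ under \eqref{ebr}. The hypothesis says
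that $\alpha\sim\alpha'$.

Choose a finite extension $k_{1}/k$ that splits both classes, and let $r\geq 2$
be its degree. Choose an $\alpha$-twisted line bundle of degree $0$ on
$C_{k_{1}}$, and let $V_{0}$ be its direct image on $C$. Geometrically, $V_{0}$
is the direct sum of the $r$ conjugates of this line bundle, and they all have
degree $0$. Define $V_{0}'$ in the same way from $\alpha'$. We mark with a
prime the objects of \S 3.2 attached to $V_{0}'$.

A subsheaf of $V_{0}$ of rank $r$ has determinant $\delta_{n}$ exactly when the
cycle $D$ of the quotient lies in the linear system $|n\,o|$. So
$\cQ^{\delta_{n}}_{r,n}$ maps to $|n\,o|$ with fibres $\Quot_{D}(V_{0})$, and
the same holds for $V_{0}'$. By Proposition \ref{ploc} and Lemma \ref{lfib},
$$q_{n}=q_{n}'\qquad\text{for all }n.$$
Subtracting the two expansions given by Proposition \ref{pglob}, we find
$$\Lb^{n-r^{2}(g-1)}(\beta_{n}-\beta_{n}')+(b-b')
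=\frac{\Lb^{(r-1)(g-1)}}{\Lb-1}\,(\Sigma_{n}-\Sigma_{n}')+\Err(-n).$$

Every term except the first has bounded dimension. So $\beta_{n}-\beta_{n}'$
tends to $0$. This sequence is periodic, hence it vanishes. It follows that
$\Sigma_{n}-\Sigma_{n}'$ converges, so its successive differences
$$\Lb^{-rn}\big([\cQ_{r-1,n}]-[\cQ'_{r-1,n}]\big)$$
tend to $0$. By Lemma \ref{ltors} this means that $\tau_{r-1}([T]-[T'])=0$.
Since $\tau_{r-1}$ is a unit, $[T]=[T']$. \hfill $\Box$

\subsection{Proof of Theorem \ref{t1}(2)}

For the converse we need an invariant that detects zero-cycles. We use the
multiplicities of Tate motives modulo a prime $\ell$, which are the \emph{Tate
traces} of \cite{dq}.

\begin{lem}\label{ltrace}
Let $K$ be a perfect field and $\ell\neq p$ a prime. Let $X$ and $X'$ be
connected smooth projective varieties with $[X]=[X']$ in $\Rh(K)$. If $X$ has a
zero-cycle of degree prime to $\ell$, then so does $X'$.
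\end{lem}

\textit{Proof:} We use three known facts about Voevodsky's category
$DM_{gm}(K,\mathbb{Z}_{(\ell)})$.
\begin{enumerate}
\item[(a)] Every variety $U$ has a motive with compact support $M^{c}(U)$ in
this category. It satisfies localization and the K\"unneth formula \cite{ke}.
It is invariant under finite universal homeomorphisms, because $p$ is inverted.
\item[(b)] The Chow weight structure identifies $K_{0}$ of this category with
$K_{0}$ of Chow motives. If an object lies in the thick subcategory generated
by some Chow motives, its class is a combination of classes of direct summands
of finite sums of them \cite{bo}.
\item[(c)] An integral variety has a dense open subset with a finite flat cover
of degree prime to $\ell$ that is open in a smooth projective variety. This is
Gabber's theorem \cite[Exp.~X]{ilo}.
\end{enumerate}

For a Chow motive $M$, let $t_{i}(M)$ be the rank modulo $\ell$ of the
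composition pairing
$$\Hom(\Lb^{i},M)\times\Hom(M,\Lb^{i})\longrightarrow\mathbb{Z}_{(\ell)},$$
where $\Lb$ also denotes the Lefschetz motive. This rank is finite, since
cycles modulo numerical equivalence form a finitely generated group. It is
additive in $M$, and $t_{i}(M\otimes\Lb)=t_{i-1}(M)$.

A g-equivalence of varieties is piecewise a finite universal homeomorphism. So
by (a) and (b), $\sum_{i}t_{i}u^{i}$ defines an additive map
$\theta:R(K)\to\mathbb{Z}((u^{-1}))$ with $\theta(\Lb x)=u\,\theta(x)$.

By (c) and induction on the dimension, $M^{c}(U)$ lies in the thick subcategory
generated by smooth projective varieties of dimension at most $\dim U$. By (b),
$\theta([U])$ then has degree at most $\dim U$. Hence $\theta$ extends to
$\Rh(K)$.

Finally, $t_{0}(X)$ equals $1$ if $X$ has a zero-cycle of degree prime to
$\ell$, and $0$ otherwise. \hfill $\Box$

\medskip

Suppose now that $[T]=[T']$, and apply the lemma over the perfect closure of
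$k(T)$. There $T$ has a point, so for every $\ell\neq p$ the variety $T'$ has a
zero-cycle of degree prime to $\ell$. It follows that over $k(T)$ itself $T'$
has a zero-cycle of degree $p^{a}$, for some $a\geq 0$.

Let $T''$ be the torsor whose class in $H^{1}(k,J)$ is $p^{a}$ times that of
$T'$. The sum of the zero-cycle is a $k(T)$-point of $T''$, that is, a rational
map $T\dashrightarrow T''$. Such a map is a morphism, and it is equivariant for
an endomorphism $f$ of $J$. So the class of $T''$ is the image of the class of
$T$ under $f$. If $\End_{k}(J)=\mathbb{Z}$, this gives
$\langle T'\rangle\subset\langle T\rangle$. The other inclusion follows by
symmetry. \hfill $\Box$

\subsection{Isogenies and supersingular K3 surfaces}

Theorem \ref{t1}(1) and Lemma \ref{lfib}(2) give the following statement for
families.

\begin{cor}\label{cfam}
Let $X\to B$ and $X'\to B$ be morphisms of varieties over $k$. Suppose that
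over each point of $B$ the two fibres are either isomorphic, or are torsors $T$
and $T'$ under the Jacobian of a pointed curve with
$\langle T\rangle=\langle T'\rangle$. Then $[X]=[X']$ in $\Rh(k)$.
\end{cor}

In the rest of the paper $k$ is algebraically closed of positive characteristic
$p$.

\medskip
\noindent\textit{Isogenies.} A purely inseparable isogeny is a g-equivalence,
so it preserves the class by definition. For a Jacobian, \'etale isogenies of
$p$-power degree preserve it as well.

\begin{cor}\label{ciso}
Let $J$ be a Jacobian over $k$, let $G\subset J$ be a finite subgroup scheme,
and let $G'$ be its prime-to-$p$ part. Then $[J/G]=[J/G']$ in $\Rh(k)$.
\end{cor}

\textit{Proof:} The map $J/G_{\mathrm{red}}\to J/G$ is a g-equivalence. So we
may assume that $G=G_{p}\times G'$, with $G_{p}$ a constant $p$-group. Embed
$G_{p}$ in a product $U$ of groups of truncated Witt vectors, and $G'$ in a
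torus $S$. Put
$$X=(J\times U\times S)/G,\qquad X'=U/G_{p}\times(J\times S)/G'.$$
Both are families of $J$-torsors over $U/G_{p}\times S/G'$. At each point their
classes differ by an element of $p$-power order, so $[X]=[X']$ by Corollary
\ref{cfam}.

Torsors under $U$ and $S$ over a field are trivial, so
$$[X]=[J/G][U][S],\qquad [X']=[J/G'][U/G_{p}][S].$$
Here $[S]$ is a unit and $[U]=[U/G_{p}]=\Lb^{\dim U}$. \hfill $\Box$

\medskip
\noindent\textit{Supersingular K3 surfaces.} Let $p\geq 5$, and let $X$ be a K3
surface of Picard number $22$. We use the following known facts.
\begin{enumerate}
\item[(i)] The discriminant group of $\NS(X)$ is $(\mathbb{Z}/p)^{2\sigma}$,
where $1\leq\sigma\leq 10$ is the Artin invariant \cite{ar}. There is a unique
surface $X_{1}$ with $\sigma=1$, and it is a Kummer surface \cite{og}.
\item[(ii)] Up to sign and reflections, a primitive isotropic class
$f\in\NS(X)$ is the fibre class of a genus one fibration $X\to\mathbb{P}^{1}$.
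This fibration has smooth generic fibre and no multiple fibres. Its Jacobian
fibration $X_{J}$ is a K3 surface with the same Picard number. If
$f\cdot\NS(X)=d\,\mathbb{Z}$, the discriminant of $\NS(X)$ is $d^{2}$ times
that of $\NS(X_{J})$. See \cite[Ch.~2 and Ch.~11, \S 4]{hu}, and \cite{brl2}
for supersingular surfaces.
\item[(iii)] If $p\not\equiv 1\bmod 12$, there is a dominant, purely
inseparable rational map $\mathbb{P}^{2}\dashrightarrow X_{1}$ \cite{ks}.
\end{enumerate}

\textit{Proof of Theorem \ref{t2}:} Suppose that $\sigma\geq 2$. The dual
lattice of $\NS(X)$, with its form multiplied by $p$, is even and indefinite of
rank $22$. Its discriminant group has $22-2\sigma\leq 18$ generators. By
\cite[Cor.~1.13.5]{ni} it has a hyperbolic plane as an orthogonal summand. So
$\NS(X)$ has as a summand a hyperbolic plane with its form multiplied by $p$.
In particular there is a primitive isotropic class $f$ with
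$f\cdot\NS(X)=p\,\mathbb{Z}$.

Take the fibration given by (ii). Its Jacobian fibration $X_{J}$ has Artin
invariant $\sigma-1$. We compare the fibres of $X$ and $X_{J}$.

The generic fibre of $X$ has a divisor of degree $p$. It is therefore a torsor
of order dividing $p$ under the generic fibre of $X_{J}$, which is an elliptic
curve.

No closed fibre of $X$ is multiple, so $X$ has a section over the henselization
of $\mathbb{P}^{1}$ at each closed point. Over this henselization, $X$ and
$X_{J}$ are minimal regular models of the same curve. Their closed fibres are
thus isomorphic.

Corollary \ref{cfam} gives $[X]=[X_{J}]$. By induction on $\sigma$, we get
$[X]=[X_{1}]$.

Suppose finally that $p\not\equiv 1\bmod 12$. Resolving the map in (iii) gives
a smooth projective rational surface $Y$ and a generically purely inseparable
morphism $Y\to X_{1}$. Away from finitely many points of $X_{1}$, this morphism
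is finite and radicial, hence a g-equivalence.

Each contracted curve defines a divisorial valuation of $k(X_{1})$ centred at a
smooth closed point. The residue field of such a valuation is rational. The
function field of the curve is purely inseparable over this residue field, so
the curve is rational too.

It follows that $[X_{1}]-[Y]\in\mathbb{Z}+\mathbb{Z}\Lb$, so $[X_{1}]$ is a
polynomial in $\Lb$ already in $K(\mathcal{V}(k))$. The $\ell$-adic weight
polynomial identifies its coefficients with the Betti numbers $1$, $22$ and $1$
of $X_{1}$. \hfill $\Box$

\begin{thebibliography}{99}

\bibitem{ass} T. Annala, M. Satriano, E. Sundbo, \emph{Grothendieck ring of
varieties and at-the-characteristic numerical invariants}, arXiv:2610.02690.

\bibitem{akw} B. Antieau, D. Krashen, M. Ward, \emph{Derived categories of
torsors for abelian schemes}, Adv. Math. 306 (2017).

\bibitem{ar} M. Artin, \emph{Supersingular K3 surfaces}, Ann. Sci. \'Ecole
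Norm. Sup. 7 (1974).

\bibitem{bl} E. Becerra, E. Lupercio, \emph{Additive torsion in the
Grothendieck ring of varieties}, arXiv:2612.41640.

\bibitem{bd} K. Behrend, A. Dhillon, \emph{On the motivic class of the stack of
bundles}, Adv. Math. 212 (2007).

\bibitem{bgl} E. Bifet, F. Ghione, M. Letizia, \emph{On the Abel--Jacobi map
for divisors of higher rank on a curve}, Math. Ann. 299 (1994).

\bibitem{bo} M. Bondarko, \emph{$\mathbb{Z}[1/p]$-motivic resolution of
singularities}, Compos. Math. 147 (2011).

\bibitem{brl1} D. Bragg, M. Lieblich, \emph{Perfect points on curves of genus
one and consequences for supersingular K3 surfaces}, Compos. Math. 158 (2022).

\bibitem{brl2} D. Bragg, M. Lieblich, \emph{Twistor spaces for supersingular K3
surfaces}, arXiv:1804.07282.

\bibitem{dq} C. De Clercq, A. Qu\'eguiner-Mathieu, \emph{Higher Tate traces of
Chow motives}, preprint.

\bibitem{hey} K. Hey, \emph{Analytische Zahlentheorie in Systemen
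hyperkomplexer Zahlen}, thesis, Hamburg, 1929.

\bibitem{hu} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge
University Press, 2016.

\bibitem{ilo} L. Illusie, Y. Laszlo, F. Orgogozo (eds.), \emph{Travaux de
Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas
quasi-excellents}, Ast\'erisque 363--364 (2014).

\bibitem{jo} D. Joyce, \emph{Configurations in abelian categories II.
Ringel--Hall algebras}, Adv. Math. 210 (2007).

\bibitem{ks} T. Katsura, M. Sch\"utt, \emph{Zariski K3 surfaces},
arXiv:1710.08661.

\bibitem{ke} S. Kelly, \emph{Voevodsky motives and $l$dh-descent}, Ast\'erisque
391 (2017).

\bibitem{li} C. Liedtke, \emph{Supersingular K3 surfaces are unirational},
arXiv:1304.5623.

\bibitem{ni} V. Nikulin, \emph{Integral symmetric bilinear forms and some of
their applications}, Math. USSR Izv. 14 (1980).

\bibitem{og} A. Ogus, \emph{Supersingular K3 crystals}, Ast\'erisque 64 (1979).

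\bibitem{sz} E. Shinder, Z. Zhang, \emph{L-equivalence for degree five elliptic
curves, elliptic fibrations and K3 surfaces}, Bull. Lond. Math. Soc. 52 (2020).

\bibitem{ts} \emph{Tate-stable equivalence of motives}, arXiv:2612.40983.

\bibitem{to} B. To\"en, \emph{Anneaux de Grothendieck des $n$-champs d'Artin},
arXiv preprint, 2005, version of November 2009.

\bibitem{zo} M. Zorn, \emph{Note zur analytischen hyperkomplexen
Zahlentheorie}, Abh. Math. Sem. Univ. Hamburg 9 (1933).

\end{thebibliography}

\end{document}
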